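\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\id}{{\mathbf{1}}}

\begin{document}

\title{Quantum unsharpness and a symplectic fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Polterovich's lower bound on the systematic noise of quantized partitions of unity. Spectral invariants and quasi-states are replaced by one qualitative fact: a Hamiltonian diffeomorphism of a closed symplectic manifold has a fixed point.
\end{abstract}

\section{Introduction}\label{sec-intro}

The Berezin-Toeplitz quantization turns a partition of unity on a closed phase space $M$ into a generalized quantum observable. Polterovich \cite{P} proved that such an observable is inevitably noisy when the partition is fine enough. If it consists of $N$ functions, and the support of each can be moved into a given displaceable set, then at a large quantum number $m$ the systematic noise is at least $c/(mN^2)$. In this note we give a simpler proof of this theorem.

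The difficulty lies on the classical side, in the {\it rigidity of partitions of unity} found by Entov, Polterovich and Zapolsky \cite{EPZ}: the Poisson brackets of such a partition cannot all be small. The proofs known to us for general $M$, including the later treatments \cite{P-noise,PR,AD}, go through the spectral invariants of filtered Floer homology \cite{Schwarz,Oh}. They use spectrality, continuity, the triangle inequality coming from the pair-of-pants product, and a bound for Hamiltonians with displaceable support. We need none of these. Our argument is the following observation: {\it from a partition of unity whose Poisson brackets are too small, one can write down a Hamiltonian diffeomorphism of $M\times\mathbb{T}^2$ without fixed points.} This contradicts the weakest form of the Arnold conjecture, which is a theorem \cite{FO,LT}.

The fixed point theorem is recalled in Section \ref{sec-symp}, and the construction occupies Section \ref{sec-rig}. We have not found this reduction in the literature; the older ideas which enter it are credited in Section \ref{sec-disc}. The quantum side, for which we claim no novelty, is proved from the definitions in Sections \ref{sec-noise} and \ref{sec-BT}. The main theorem is stated and deduced in Section \ref{sec-main}.

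\section{Symplectic preliminaries}\label{sec-symp}

Throughout, $(M,\omega)$ is a closed symplectic manifold and $\|f\|=\max_M|f|$. The vector field of a Hamiltonian $F$ is defined by $i_{X_F}\omega=-dF$, and its time-one map is denoted by $\phi_F$. Along the trajectories of $F$ a function $f$ changes at the rate $\{f,F\}=df(X_F)$. The time-one maps of time-dependent Hamiltonians form the group of {\it Hamiltonian diffeomorphisms}.

A Hamiltonian $K_t$, $t\in[0,1]$, {\it displaces} a set $V\subset M$ if $\phi_K(V)\cap\overline{V}=\emptyset$. When such a $K$ exists, $V$ is called {\it displaceable}, and its {\it displacement energy} $e(V)$ is the infimum of $\int_0^1(\max K_t-\min K_t)\,dt$ over all $K$ displacing $V$. Subtracting from $K$ a smooth function of $t$ which approximates $\min K_t$ from below does not change the flow. Hence for every $E>e(V)$ the set $V$ is displaced by some $K$ with
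\begin{equation}\label{eq-K}
K\geq 0\;,\qquad \int_0^1\max_M K_t\;dt\leq E\;.
\end{equation}
The set $V$ is {\it dominated} by an open set $U$ if $\theta(V)\subset U$ for a Hamiltonian diffeomorphism $\theta$. In this case $e(V)\leq e(U)$: if $K_t$ displaces $U$, then $K_t\circ\theta$ has the time-one map $\theta^{-1}\phi_K\theta$ and displaces $V$.

Here is the only result of symplectic topology that we quote.

\begin{thm}[Fukaya-Ono \cite{FO}, Liu-Tian \cite{LT}]\label{thm-fix}
Every Hamiltonian diffeomorphism of a closed symplectic manifold has a fixed point.
\end{thm}

\noindent These authors prove that if all fixed points are non-degenerate, their number is at least the sum of the rational Betti numbers. A map without fixed points would satisfy the hypothesis and violate the conclusion. (Recent counterexamples such as \cite{Jiao} concern stronger forms of the Arnold conjecture.)

We apply Theorem \ref{thm-fix} to Hamiltonians depending on a parameter $q$ which runs over a circle $S=\R/\ell\Z$.

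\begin{lemma}\label{lem-W}
Let $F(z,q)$ and $G(z,q,t)$ be smooth functions of $z\in M$, $q\in S$ and $t\in[0,1]$. Then for some $q\in S$ there are a trajectory $z(t)$ of $F(\cdot,q)$ and a trajectory $w(t)$ of $G(\cdot,q,t)$, $t\in[0,1]$, such that $w(0)=z(1)$, $w(1)=z(0)$ and
$$W:=\int_0^1\partial_qF(z(t),q)\,dt+\int_0^1\partial_qG(w(t),q,t)\,dt=0\;.$$
\end{lemma}

\begin{proof}
Fix $R>\max|\partial_qF|+\max|\partial_qG|$ and add a variable $p\in\R/R\Z$. Consider $F$ and $G$ as Hamiltonians on the closed manifold $M\times(\R/R\Z)\times S$ with the symplectic form $\omega+dp\wedge dq$. They do not depend on $p$. So along their flows $q$ is constant, the $M$-component follows the Hamiltonian with frozen $q$, and $\dot p$ equals minus the $q$-derivative of the Hamiltonian. Thus
$$\phi_G\circ\phi_F\,(z(0),p,q)=(w(1),\,p-W,\,q)\;,$$
where $w(0)=z(1)$. By Theorem \ref{thm-fix} this map has a fixed point. There $w(1)=z(0)$ and $W\in R\Z$. Since $|W|<R$, we get $W=0$.
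\end{proof}

\section{Rigidity of partitions of unity}\label{sec-rig}

Let $\{f_j\}$ be a partition of unity subordinated to an open cover $U_1,\dots,U_N$ of $M$. This means that $f_j\geq0$ is smooth and supported in $U_j$, and $\sum f_j=1$. Following \cite{P}, put
$$\nu_c(\{f_j\})=\max_{x,y\in[-1,1]^N}\Big\|\Big\{\sum x_jf_j,\sum y_kf_k\Big\}\Big\|\;.$$

\begin{thm}[cf. \cite{EPZ,P,P-noise}]\label{thm-rig}
If all the sets $U_j$ are displaceable, then
\begin{equation}\label{eq-rig}
\nu_c(\{f_j\})\cdot\max_j e(U_j)\geq\frac{1}{2N^2}\;.
\end{equation}
In particular, if they are dominated by a displaceable open set $U$, then $e(U)>0$ and $\nu_c(\{f_j\})\geq C/N^2$ with $C=1/(2e(U))$.
\end{thm}

\noindent The idea is to switch on the functions $sf_1,\dots,sf_N$ one after another, for a suitable $s>0$, displacing $U_j$ while $sf_j$ is being switched on. At the end we have added the constant $s$. Removing it at a uniform rate closes the family into a loop, to which Lemma \ref{lem-W} applies.

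\medskip
\noindent{\bf Proof of Theorem \ref{thm-rig}:}
Write $\nu=\nu_c(\{f_j\})$ and fix $E>\max e(U_j)$. For $j=1,\dots,N$ choose a Hamiltonian $K^j$ which displaces $U_j$ and satisfies \eqref{eq-K}, and set $K^0=K^N$. Put
$$s=2NE\;,\qquad \varepsilon=\frac{s^2\nu}{2}\;,\qquad \delta=\frac{s-NE-N\varepsilon}{2N}\;.$$
Take smooth non-decreasing functions $a_j(q)$ and $b_j(q)$ which rise from $0$ to $1$, with $a_j'$ supported in the open interval $(2j-2,2j-1)$ and $b_j'$ supported in $(2j-1,2j)$. For $q\in[0,2N]$ define
\begin{align*}
F(z,q)&=\sum_{j=1}^N\Big(b_j(q)\big(sf_j(z)-\varepsilon\big)-a_j(q)E\Big)-\delta q\;,\\
G(z,q,t)&=K^0_t(z)+\sum_{j=1}^N a_j(q)\big(K^j_t(z)-K^{j-1}_t(z)\big)\;.
\end{align*}
Near $q=0$ we have $F=-\delta q$ and $G=K^0$. Near $q=2N$ we have $F=-\delta(q-2N)$, because $\sum f_j=1$, and $G=K^N=K^0$. Hence $F$ and $G$ are smooth for $q$ in the circle $\R/2N\Z$. Let $q$, $z(t)$ and $w(t)$ be provided by Lemma \ref{lem-W}. We claim that $W+\delta\leq0$.

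\medskip
\noindent{\sc Case 1:} $q\in[2j-2,2j-1]$ for some $j$. Among the cut-off functions only $a_j$ varies here, so by \eqref{eq-K}
$$W+\delta=a_j'(q)\Big(\int_0^1\big(K^j_t-K^{j-1}_t\big)(w(t))\,dt-E\Big)\leq0\;.$$

\noindent{\sc Case 2:} $q\in[2j-1,2j]$ for some $j$. Now only $b_j$ varies, so
$$W+\delta=b_j'(q)\Big(s\int_0^1f_j(z(t))\,dt-\varepsilon\Big)\;.$$
On this interval $G=K^j$, and therefore $z(0)=\phi_{K^j}(z(1))$. Since $K^j$ displaces $U_j$, one of the points $z(0)$, $z(1)$ lies outside $U_j$, and $f_j$ vanishes there. Further, $F(\cdot,q)$ equals $s\sum_k b_k(q)f_k$ up to a constant, with $0\leq b_k\leq1$, whence
$$\Big|\frac{d}{dt}f_j(z(t))\Big|\leq\|\{f_j,F(\cdot,q)\}\|\leq s\nu\;.$$
A function on $[0,1]$ with this Lipschitz constant which vanishes at an endpoint has integral at most $s\nu/2$. Thus $s\int_0^1f_j(z(t))\,dt\leq\varepsilon$, and the claim follows.

\medskip
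Since $W=0$, we conclude that $\delta\leq0$, that is, $s\leq NE+Ns^2\nu/2$. Substituting $s=2NE$ gives $1\leq2N^2E\nu$. Letting $E$ decrease to $\max e(U_j)$ we obtain \eqref{eq-rig}. The last assertion holds because $e(U_j)\leq e(U)$.
\qed

\section{POVMs, smearing and noise}\label{sec-noise}

Let $\cL(H)$ be the space of Hermitian operators on a finite-dimensional Hilbert space $H$. A {\it positive operator valued measure} (POVM) on a measurable space $\Theta$ is a countably additive $\cL(H)$-valued measure $B$ with non-negative values and $B(\Theta)=\id$. For a bounded measurable function $u$ write $B(u)=\int u\,dB$. The {\it noise operator} and the {\it magnitude of noise} are
$$\Delta_B(u)=B(u^2)-B(u)^2\;,\qquad \cN(B)=\sup_{u:\,\Theta\to[-1,1]}\|\Delta_B(u)\|_{op}\;.$$

A POVM on $\{1,\dots,N\}$ amounts to operators $A_1,\dots,A_N\geq0$ with sum $\id$, and then $A(x)=\sum x_jA_j$ for $x\in\R^N$. It is a {\it smearing} of $B$ if $A_j=B(\gamma_j)$ for some measurable functions $\gamma_j\geq0$ on $\Theta$ with $\sum\gamma_j=1$. The {\it systematic noise} \cite{P} is
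$$\cN_s(A)=\inf\{\cN(B)\;:\;A\text{ is a smearing of }B\}\;.$$

The next statement is the unsharpness principle of \cite{P}, which rests on an inequality of Janssens \cite{Janssens} (see also \cite{MI}). We derive it from the standard Schwarz inequality for POVMs, so that no Naimark dilation is needed.

\begin{prop}\label{prop-unsharp}
$\cN_s(A)\geq\frac12\|[A(x),A(y)]\|_{op}$ for all $x,y\in[-1,1]^N$.
\end{prop}

\begin{proof}
Let $A_j=B(\gamma_j)$. If a function $h:\Theta\to\C$ takes the values $h_k$ on the sets $X_k$ of a finite measurable partition, then
$$B(|h|^2)-B(h)^*B(h)=\sum_k\big(h_k\id-B(h)\big)^*B(X_k)\big(h_k\id-B(h)\big)\geq0\;.$$
By uniform approximation, the left-hand side is non-negative for every bounded measurable $h$. Take $h=u\pm iv$ with $u=\sum x_j\gamma_j$ and $v=\sum y_j\gamma_j$. Since $B(u)=A(x)$, $B(v)=A(y)$ and $|u|,|v|\leq1$, we get
$$\pm i[A(x),A(y)]\leq\Delta_B(u)+\Delta_B(v)\leq2\cN(B)\cdot\id\;.$$
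The operator on the left is Hermitian, so its norm is at most $2\cN(B)$. It remains to take the infimum over $B$.
\end{proof}

\section{Berezin-Toeplitz quantization}\label{sec-BT}

Suppose now that the class of $\omega$ is integral. A {\it Berezin-Toeplitz quantization} (see \cite{BMS,BU,MM} for its existence) provides finite-dimensional Hilbert spaces $H_m$ and linear maps $T_m:C^\infty(M)\to\cL(H_m)$. Of its defining properties we use the following, where $f$ and $g$ are fixed and $m\to\infty$:
\begin{itemize}
\item[(a)] $T_m(1)=\id$, and $T_m(f)\geq0$ whenever $f\geq0$;
\item[(b)] $\|T_m(f)\|_{op}=\|f\|+O(1/m)$;
\item[(c)] $\|im[T_m(f),T_m(g)]-T_m(\{f,g\})\|_{op}=O(1/m)$.
\end{itemize}
By (a), a partition of unity $\{f_j\}$ gives rise to a POVM $\{T_m(f_j)\}$. By (b) and (c),
\begin{equation}\label{eq-corr}
\lim_{m\to\infty}m\,\|[T_m(f),T_m(g)]\|_{op}=\|\{f,g\}\|\;.
\end{equation}

\section{The main theorem}\label{sec-main}

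Let $(M,\omega)$ be a closed symplectic manifold with $[\omega]$ integral, and let $T_m$ be any Berezin-Toeplitz quantization of it. Let $U\subset M$ be open and displaceable, and put $C=1/(2e(U))$. Suppose that $M$ is covered by $N$ open sets dominated by $U$, that $\{f_j\}$ is a subordinated partition of unity, and that $A^{(m)}=\{T_m(f_j)\}$.

\begin{thm}[Polterovich \cite{P}]\label{thm-main}
We have
\begin{equation}\label{eq-main}
\liminf_{m\to\infty}\;m\,\cN_s(A^{(m)})\geq\frac12\,\nu_c(\{f_j\})\geq\frac{C}{2N^2}\;.
\end{equation}
Consequently, for every positive $c<C/2$ and all sufficiently large $m$,
$$\cN_s(A^{(m)})\geq\frac{c}{mN^2}\;.$$
\end{thm}

\noindent The constant $C$ depends only on $(M,\omega)$ and $U$. In \cite{P} it is left unspecified, as a constant in the bound $\nu_c\geq C/N^2$. By the first inequality of \eqref{eq-main}, the conclusion holds with any constant for which that bound is valid.

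\medskip
\noindent{\bf Proof of Theorem \ref{thm-main}:}
Choose $x,y\in[-1,1]^N$ at which the maximum defining $\nu_c(\{f_j\})$ is attained, and put $f=\sum x_jf_j$, $g=\sum y_jf_j$. Then $A^{(m)}(x)=T_m(f)$ and $A^{(m)}(y)=T_m(g)$. By Proposition \ref{prop-unsharp} and \eqref{eq-corr},
$$2m\,\cN_s(A^{(m)})\geq m\,\|[T_m(f),T_m(g)]\|_{op}\longrightarrow\nu_c(\{f_j\})\;.$$
This is the first inequality in \eqref{eq-main}. The second one is Theorem \ref{thm-rig}.
\qed

\section{Discussion and further directions}\label{sec-disc}

\noindent{\sc Why a fixed point suffices:} Informally, $W$ is the derivative with respect to $q$ of the action of a closed trajectory. A spectral invariant selects one such action continuously in $q$, and a function on a circle cannot decrease everywhere. Lemma \ref{lem-W} reaches the same conclusion without selecting anything. The price is that we must bound $W$ on {\it all} closed trajectories, and the displacement in Case 2 does exactly this.

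\medskip
\noindent{\sc How much hard topology remains:} Theorem \ref{thm-fix} is deep, and in full generality it is proved by Floer theory with virtual techniques. However, it only asks that the Floer complex be non-zero, which is known as soon as spectral invariants can be defined at all. It involves no displacement, no Poisson brackets and no quantitative estimate. We use it only for $M\times\mathbb{T}^2$, which has the same $\pi_2$ as $M$. So for monotone $M$, such as $\C P^n$, Floer's theorem \cite{Floer} is enough, and when $\omega$ vanishes on $\pi_2(M)$ so is Gromov's fixed point theorem \cite{Gromov}, which predates Floer homology.

\medskip
\noindent{\sc Sources of the argument:} Adding the functions $f_j$ one at a time comes from \cite{EP,EPZ}. The drift estimate for $f_j$ and the balancing of the scale $s$ against the Poisson bracket are modeled on \cite{EPZ}. Composing with a displacing map in order to control fixed points is the classical device behind energy-capacity inequalities, see \cite{HZ,Schwarz,Usher}. Turning a parameter into a canonical coordinate is the familiar suspension trick (cf. \cite{LM} and the pointer model in \cite[Section 1.6]{EPZ}). Our contribution is the loop $(F,G)$, which combines these devices so that the bare existence of a fixed point finishes the proof.

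\medskip
\noindent{\sc The dependence on $N$:} We do not improve the factor $N^{-2}$. Polterovich \cite{P-noise} asked whether the right-hand side of \eqref{eq-rig} can be replaced by a positive constant depending only on $(M,\omega)$. On surfaces this was proved by elementary means in \cite{BLT}. In higher dimensions it is open, and we refer to \cite{AD} for recent progress. It would be interesting to know whether Lemma \ref{lem-W} with several parameters, one for each $f_j$, gives a better bound.

\begin{thebibliography}{99}

\bibitem{AD} Alizadeh, H., Deshmukh, Y., {\it Relative symplectic cohomology and spectral capacity}, arXiv:2612.42663.

\bibitem{BMS} Bordemann, M., Meinrenken, E., Schlichenmaier, M., {\it Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. {\bf 165} (1994), 281--296.

\bibitem{BU} Borthwick, D., Uribe, A., {\it Almost complex structures and geometric quantization}, Math. Res. Lett. {\bf 3} (1996), 845--861.

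\bibitem{BLT} Buhovsky, L., Logunov, A., Tanny, S., {\it Poisson brackets of partitions of unity on surfaces}, Comment. Math. Helv. {\bf 95} (2020), 247--278.

\bibitem{EP} Entov, M., Polterovich, L., {\it Quasi-states and symplectic intersections}, Comment. Math. Helv. {\bf 81} (2006), 75--99.

\bibitem{EPZ} Entov, M., Polterovich, L., Zapolsky, F., {\it Quasi-morphisms and the Poisson bracket}, Pure Appl. Math. Q. {\bf 3} (2007), 1037--1055.

\bibitem{Floer} Floer, A., {\it Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. {\bf 120} (1989), 575--611.

\bibitem{FO} Fukaya, K., Ono, K., {\it Arnold conjecture and Gromov-Witten invariant}, Topology {\bf 38} (1999), 933--1048.

\bibitem{Gromov} Gromov, M., {\it Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. {\bf 82} (1985), 307--347.

\bibitem{HZ} Hofer, H., Zehnder, E., {\it Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, 1994.

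\bibitem{Janssens} Janssens, B., {\it Unifying decoherence and the Heisenberg principle}, arXiv:quant-ph/0606093.

\bibitem{Jiao} Jiao, H., {\it A smooth Hamiltonian diffeomorphism with two fixed points on $S^2\times S^2$}, arXiv:2609.33626.

\bibitem{LM} Lalonde, F., McDuff, D., {\it The geometry of symplectic energy}, Ann. of Math. {\bf 141} (1995), 349--371.

\bibitem{LT} Liu, G., Tian, G., {\it Floer homology and Arnold conjecture}, J. Differential Geom. {\bf 49} (1998), 1--74.

\bibitem{MM} Ma, X., Marinescu, G., {\it Toeplitz operators on symplectic manifolds}, J. Geom. Anal. {\bf 18} (2008), 565--611.

\bibitem{MI} Miyadera, T., Imai, H., {\it Heisenberg's uncertainty principle for simultaneous measurement of positive-operator-valued measures}, Phys. Rev. A {\bf 78} (2008), 052119.

\bibitem{Oh} Oh, Y.-G., {\it Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, in: The Breadth of Symplectic and Poisson Geometry, Birkh\"auser, 2005, 525--570.

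\bibitem{P} Polterovich, L., {\it Quantum unsharpness and symplectic rigidity}, Lett. Math. Phys. {\bf 102} (2012), 245--264; arXiv:1110.5247.

\bibitem{P-noise} Polterovich, L., {\it Symplectic geometry of quantum noise}, Comm. Math. Phys. {\bf 327} (2014), 481--519.

\bibitem{PR} Polterovich, L., Rosen, D., {\it Function Theory on Symplectic Manifolds}, CRM Monograph Series {\bf 34}, AMS, 2014.

\bibitem{Schwarz} Schwarz, M., {\it On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. {\bf 193} (2000), 419--461.

\bibitem{Usher} Usher, M., {\it The sharp energy-capacity inequality}, Commun. Contemp. Math. {\bf 12} (2010), 457--473.

\end{thebibliography}

\end{document}
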